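\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\hsl}{U_q\widehat{sl}_2}
\newcommand{\up}{\uparrow}
\newcommand{\dow}{\downarrow}
\newcommand{\ot}{\otimes}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title{Affine Quantum Group Invariant Extensions of the Hubbard Hamiltonian
with Superconductivity at Nonzero Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add pair hopping to the integrable extended Hubbard chain of Avakyan,
Hakobyan and Sedrakyan, keeping the affine quantum group symmetry of the
electron spins. Suppose that its amplitude, however small, decays as
$r^{-\alpha}$ with $\alpha<2$. We prove that the canonical Gibbs state then
has off-diagonal long-range order at low nonzero temperature throughout the
$\eta$-paired phase, including the part with a finite density of mobile
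unpaired electrons. The exponent $2$ is sharp. The low temperature limit of
the order parameter is expressed exactly through the energy of the $XXZ$
chain. The result extends to $d$-dimensional arrays of chains for $\alpha<2d$.

The $\eta$-paired phase is determined for all couplings. This confirms the
conjecture that the original integrable chain has superconducting ground
states in its antiferromagnetic region.
\end{abstract}

\section{Introduction}

Few models of strongly correlated electrons are known rigorously to
superconduct. The usual criterion is off-diagonal long-range order (ODLRO)
\cite{Y62}, and the simplest states which have it are the $\eta$-pairing
states of Yang \cite{Y89}. They are not ground states of the Hubbard model,
but they are ground states of its supersymmetric extension \cite{EKS}, of the
chain with bond-charge interaction \cite{AA,Sch}, and of a large class of
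related models \cite{BKS,MC}. In the bond-charge chain they survive in a region
where the pairs coexist with a Fermi sea of unpaired electrons. The free energy
of this chain, and of a version with nearest-neighbor pair hopping, was found
in \cite{DM}.

Affine quantum group symmetry gives a systematic source of such Hamiltonians
\cite{AARS,HS}; see also \cite{Maa}. Avakyan, Hakobyan and Sedrakyan
\cite{AHS} obtained in this way an $\hsl\ot\hsl$-invariant extension of the
bond-charge chain with the spectrum of the $XXZ$ model. They found
$\eta$-paired ground states, free of unpaired electrons, in the ferromagnetic
region. They conjectured that superconducting ground states exist in the
antiferromagnetic region as well.

In all these works ODLRO is a property of ground states. For the chain of
\cite{AHS} it is moreover a property of selected ground states only: in the
Gibbs state the pair correlation between different sites vanishes identically.
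At nonzero temperature the standard tool is reflection positivity
\cite{DLS,FILS}, which applies to special electron models \cite{Koma}. It
fails for the quantum Heisenberg ferromagnet \cite{Speer}, and this is the
system formed by $\eta$-pairs. Spontaneous magnetization of the
nearest-neighbor ferromagnet in three and more dimensions was proved only
recently \cite{OAI}, and the free energy of long-range ferromagnets was studied
in \cite{Kl}. There the spins sit on a fixed lattice, while here the unpaired
electrons continually displace them. Power-law hopping as a way to restore
phase coherence in a chain was considered, without rigorous proofs, in
\cite{LTG}.

In this article we prove ODLRO at nonzero temperature for the chain of
\cite{AHS} supplemented by an arbitrarily weak $\eta$-symmetric pair hopping,
which decays as $r^{-\alpha}$, $\alpha<2$. No restriction is put on the
couplings or on the filling, except that they lie inside the zero temperature
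$\eta$-paired phase, which we determine. As the temperature goes to zero the
order parameter tends to its ground state value. For $\alpha\ge2$ the order is
absent. One of the two affine symmetries is kept. The new Hamiltonian is not
claimed to be integrable, but its ground states are Bethe states.

The proof uses the random loop representation of T\'oth \cite{Toth} and of
Aizenman and Nachtergaele \cite{AN}. The comparison of merging and splitting
of loops goes back to Schramm \cite{Schramm}. Following a loop under the
weighted measure, with jump rates controlled up to a factor two, is a method of
Adamczak, Kotowski and Mi\l o\'s \cite{AKM}. What is needed here is an estimate
which holds for every motion of the unpaired electrons, since they form a
gapless liquid about which little is known at $T>0$.

In sec.~2 we define the Hamiltonian and separate its variables. In sec.~3 we
derive the loop estimate. In sec.~4 we deduce from it that the total
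$\eta$-spin is almost maximal at low temperature. In sec.~5 we apply this to
the extended Hubbard chains: we find the ground states for all couplings, prove
ODLRO at $T>0$, and show that the condition on the decay is sharp.

\section{Definitions}

The lattice is $\{1,\dots,L\}^d$. It has $V=L^d$ sites, and $|x|$ is the
maximum norm. The lines parallel to the first axis are regarded as open chains,
and $\langle xy\rangle$ denotes neighbors on the same chain. For $d=1$ there is
a single chain.

Each site has the states $|0\rangle$, $|\up\rangle$, $|\dow\rangle$ and
$|2\rangle=c^+_\dow c^+_\up|0\rangle$. Let $n^h_x$, $n^s_x$, $n^d_x$ be the
projectors on the empty, singly and doubly occupied states. Empty and doubly
occupied sites will be called bosonic. We write $N$ for the number of
electrons, $N_1$ for the number of singly occupied sites and $B=V-N_1$. The
$\eta$-operators are
\[
\eta^+_x=c^+_{x\dow}c^+_{x\up},\quad \eta^-_x=c_{x\up}c_{x\dow},\quad
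\eta^\pm=\sum_x\eta^\pm_x,\quad \eta^z=\tfrac12(N-V).
\]
They generate $sl_2$. The corresponding total spin $S$ is at most $B/2$.

For $t>0$ and real $W,U$ put
\begin{equation}\label{H0}
\begin{split}
\Ha_0={}&-t\sum_{\langle xy\rangle,\sigma}
(c^+_{x\sigma}c_{y\sigma}+c^+_{y\sigma}c_{x\sigma})
(1-n_{x,-\sigma}-n_{y,-\sigma})\\
&+W\sum_{\langle xy\rangle}n^s_xn^s_y+U\sum_xn^d_x .
\end{split}
\end{equation}
For $d=1$ this is the Hamiltonian of sec.~5.3 of \cite{AHS}, up to boundary
terms and the chemical potential. Our $U$ is their $U+4W$. We study
\begin{equation}\label{H}
\Ha=\Ha_0+\sum_{\{x,y\}}J_{xy}
\left(n^h_xn^d_y+n^d_xn^h_y-\eta^+_x\eta^-_y-\eta^+_y\eta^-_x\right),
\qquad J_{xy}\ge0 .
\end{equation}
The added term consists of pair hopping and of the interaction between a hole
and a doubly occupied site, in the ratio required by $\eta$-symmetry. In
secs.~3, 4 and 5.2 we assume that for some $J>0$
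\begin{equation}\label{J}
J_{xy}\ge J|x-y|^{-\alpha},\qquad p:=\alpha/d\in(1,2).
\end{equation}
A slower decay implies a bound of this form too. Constants $C,C_1,C_2$ depend
only on $d$ and $\alpha$.

Number the sites chain after chain and order the creation operators
accordingly. A basis vector is then specified by three data: the set $\Gamma$
of singly occupied sites, the word of $N_1$ spins on them, and the word of $B$
letters $0,2$ on the bosonic sites $x_1(\Gamma)<\dots<x_B(\Gamma)$. The hopping
in \eqref{H0} exchanges a singly occupied site with a neighboring bosonic one.
Its amplitude is $-t$, and it changes neither word \cite{AA,Sch,AHS}. The
bracket in \eqref{H} equals $1-P$ on two bosonic sites, where $P$ is the
permutation, and it vanishes otherwise.

Hence the number of singly occupied sites on each chain is conserved. We call a
choice of these numbers a \emph{sector}. In a sector
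\begin{equation}\label{sep}
\begin{split}
\Ha&=\tilde\Ha+\tfrac U2(N-N_1),\\
\tilde\Ha&=K+\sum_\Gamma|\Gamma\rangle\langle\Gamma|\ot
\sum_{a<b}J_{x_a(\Gamma)x_b(\Gamma)}(1-P_{ab}).
\end{split}
\end{equation}
Here $P_{ab}$ permutes letters of the second word. The operator $K$ acts on
$\Gamma$ alone and describes hard-core particles with hopping $-t$ and
nearest-neighbor interaction $W$. On each chain it is the $XXZ$ Hamiltonian
with $\Delta=-W/2t$ in a field.

Let $\hsl$ act on $|\up\rangle,|\dow\rangle$ by a two-dimensional evaluation
representation, and trivially on $|0\rangle,|2\rangle$. Through the
comultiplication it acts only on the word of spins. So it commutes with $\Ha$
for every $q$, and there is one such symmetry for each chain. The second affine
symmetry of $\Ha_0$, which acts on the other word, is reduced by the pair
hopping: $\tilde\Ha$ still commutes with $\eta^\pm$ and $\eta^z$.

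Unless stated otherwise, $\langle\cdot\rangle$ is the Gibbs state of $\Ha$ with
$N$ electrons at temperature $T=1/\beta$. The thermodynamic limit is taken with
$N/V\to n\in(0,2)$. The order parameter is
\begin{equation}\label{Phi}
\Phi_L=\frac1{V^2}\sum_{x,y}\langle\eta^+_x\eta^-_y\rangle
=\frac1{V^2}\left\langle S(S+1)-\eta^z(\eta^z-1)\right\rangle .
\end{equation}
The two-particle density matrix has an eigenvalue not smaller than $V\Phi_L$.
Thus $\liminf_L\Phi_L>0$ implies ODLRO in the sense of \cite{Y62}.

Note that for $x\ne y$ the operator $\eta^+_x\eta^-_y$ changes the word of
letters $0,2$, while $\Ha_0$ does not. So for $J_{xy}\equiv0$ we have
$\langle\eta^+_x\eta^-_y\rangle=0$ at all temperatures. The second affine
symmetry must be broken if the Gibbs state is to have this order.

\section{Random loops with time dependent couplings}

Let $B\ge1$ labels $a=1,\dots,B$ occupy distinct sites $x_a(\tau)$ for
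$0\le\tau<\beta$. The functions $x_a(\tau)$ have finitely many jumps and are
otherwise arbitrary. Place marks $\xi=(a,b,\tau)$, $a<b$, according to the
Poisson process of intensity $J_{x_a(\tau)x_b(\tau)}d\tau$, and denote the
average by $\E_0$. A configuration $\omega$ of marks defines a permutation, the
time ordered product of the transpositions $(ab)$. Let $\ell(\omega)$ be the
number of its cycles. We consider the weighted average
\begin{equation}\label{law}
\E\,G=\E_0[2^\ell G]/\E_0[2^\ell].
\end{equation}
Our aim is to show that few labels lie on short cycles when
\begin{equation}\label{Theta}
\Theta=\beta J(B/V)^p
\end{equation}
is large. In this section $\Theta\ge1$.

Continue $\omega$ periodically in time. The path $Y(u)$, $u\ge0$, starts from a
label $y$ and passes to the other end of each mark that it meets. We take it to
be continuous from the left. It closes at time $\beta|y|$, where $|y|$ is the
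length of the cycle of $y$. Taken modulo $\beta$, the paths form disjoint
loops, and a loop of length $l$ occupies $l$ labels at every time. An extra
mark $\xi$ merges two loops if its ends lie on different loops, and splits a
loop otherwise. So the weight $2^\ell$ is multiplied by
$w(\omega,\xi)=\frac12$ in the first case and by $w(\omega,\xi)=2$ in the
second.

Fix positive integers $k$, $m$ and $r\le L$. Call a loop \emph{medium} if its
length lies in $[k,2k)$, and let $f_k$ be the fraction of labels on medium
loops. Cut the lattice into boxes with sides in $[r,2r)$. At each time divide
the labels in each box, by a fixed rule, into \emph{teams} of exactly $m$
labels, leaving over fewer than $m$. There are at most $V/r^d$ boxes. So at
every time at most $\varepsilon B$ labels have no team, provided that
\begin{equation}\label{left}
\varepsilon\ge\frac{mV}{Br^d}.
\end{equation}
This is the only information on the positions that we shall use.

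The coupling between teammates is at least $g=J(2r)^{-\alpha}$. We can
therefore write the Poisson process as the union of two independent ones. The
\emph{red} marks have intensity $g$ on each pair of teammates, and the other
marks have the remaining intensity.

Now fix the starting label $y$ and follow its path up to the time
$u_y=\beta\min(k,|y|)$. A teammate $z$ of $Y(u)$ is \emph{available} at time
$u$ if $z\ne Y(u-j\beta)$ for all integers $0\le j\le u/\beta$. Let $R_u$ be
the number of jumps through red marks to available labels up to time $u$. These
are the red marks which the path meets for the first time. Put
\[
A_u=\frac g2\int_0^u\#\{z\ \text{available at}\ u'\}\,du',\qquad X_u=A_u-R_u .
\]

Suppose that $u<u_y$ and that $z$ is available at $u$. Adding the red mark
$\xi=(Y(u),z,u\bmod\beta)$ does not change the path up to time $u$, and it
produces a jump at $u$ which is counted by $R$. Conversely, every counted jump
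arises in exactly one way by such an addition. The Mecke formula for a Poisson
process \cite[Theorem 4.1]{LP},
\[
\E_0\sum_{\xi\in\omega}G(\omega,\xi)=\E_0\int G(\omega+\xi,\xi)\,d\xi ,
\qquad G\ge0,
\]
applied to the red marks with the weight $2^\ell$ included, now gives
\begin{equation}\label{mecke}
\E\sum_{\text{counted jumps}\ u<u_y}G(\omega,u)
=g\,\E\int_0^{u_y}du\sum_{z\ \text{available}}
w(\omega,\xi)\,G(\omega+\xi,u).
\end{equation}
We use this identity twice.

(i) Let $\psi(x)=\max(x,0)^2$ and $G=\psi(X_{u-})-\psi(X_{u-}-1)$. This
function is nonnegative and satisfies $G\ge\psi'(X_{u-})-1$. It depends only on
the history of the path before $u$, so it is not changed by adding $\xi$. Since
$w\ge\frac12$, the right side of \eqref{mecke} is at least $\E\int G\,dA$.
Hence
\begin{equation}\label{var}
\E\,\psi(X_{u_y})=\E\int_0^{u_y}\psi'(X_u)\,dA_u-\E\sum_{\text{jumps}}G
\le\E A_{u_y}\le\tfrac12\beta gmk .
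\end{equation}
Thus the number of red jumps is seldom much smaller than $A$.

(ii) Let $G=I$ be the indicator of $|y|<2k$. There are two kinds of terms on
the right of \eqref{mecke}.

If the available label $z$ lies on the loop of $y$, then $z=Y(u+j\beta)$ with
$1\le j<|y|$, and the new cycle of $y$ has length $|y|-j$. This is less than
$2k$ for at most $2k$ values of $j$. So such labels contribute at most $4k$ to
the sum over $z$.

If $z$ lies on another loop, of length $l_z$, it is automatically available. It
contributes $\frac12$ when $|y|+l_z<2k$, and zero otherwise.

Subtracting the resulting bound on $\E[IR_{u_y}]$ from $\E[IA_{u_y}]$, we get
\[
\E[IX_{u_y}]\ge\frac g2\,\E\int_0^{u_y}\#\{z:\ |y|<2k\le|y|+l_z\}\,du
-4\beta gk^2 ,
\]
where $z$ runs over the teammates of $Y(u)$ on other loops. Let $\nu(a,\tau)$
be the number of members of the team of $a$ which lie on medium loops at time
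$\tau$, and put $\nu=0$ if $a$ has no team. If the loop of $y$ is medium, then
$u_y=k\beta$, and every teammate on another medium loop is counted in the
integrand. Fewer than $2k$ members of the team lie on the loop of $y$ itself,
so the integrand is at least $\nu(Y(u),u)-2k$. On the other hand,
$\E[IX_{u_y}]\le(\E\,\psi(X_{u_y}))^{1/2}$. Using \eqref{var} we obtain
\begin{equation}\label{one}
\frac g2\,\E\left[1_{\{k\le|y|<2k\}}\int_0^{k\beta}\nu(Y(u),u)\,du\right]
\le5\beta gk^2+\left(\tfrac12\beta gmk\right)^{1/2}.
\end{equation}

Sum this over $y$. For each $u$, the map $y\mapsto Y(u)$ is a bijection from
the labels on medium loops at time $0$ to those at time $u\bmod\beta$. So the
sum of the expressions in square brackets equals
\[
k\int_0^\beta\sum_{\text{teams}}\nu_{\text{team}}^2\,d\tau .
\]
There are at most $B/m$ teams, and by \eqref{left} we have
$\sum\nu_{\text{team}}\ge(f_k-\varepsilon)B$. By the Schwarz inequality the
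last expression is at least $k\beta mB\,\psi(f_k-\varepsilon)$. Therefore
\begin{equation}\label{basic}
\E\,\psi(f_k-\varepsilon)\le\frac{10k}{m}+\left(\frac2{\beta gmk}\right)^{1/2}.
\end{equation}

It remains to choose the parameters. We take
\[
\gamma=\frac1{3p+2},\quad
\varepsilon=(\Theta k^{2-p})^{-\gamma}\le1,\quad
m=\left\lceil\frac k{\varepsilon^2}\right\rceil,\quad
r=\left\lceil\Big(\frac{mV}{\varepsilon B}\Big)^{1/d}\right\rceil .
\]
Then \eqref{left} holds and $m\le2k/\varepsilon^2$. The condition $r\le L$ is
satisfied if $2k\le\varepsilon^3B$, that is, if
\[
k\le k_*:=(B/2)^{(3p+2)/8}\,\Theta^{-3/8}.
\]
Since $r\le2(2kV/\varepsilon^3B)^{1/d}$, we have
\[
\beta gmk\ge4^{-\alpha}2^{-p}\,\Theta\,k^{2-p}\varepsilon^{3p-2}
=4^{-\alpha}2^{-p}\varepsilon^{-4}.
\]
Both terms in \eqref{basic} are now of order $\varepsilon^2$, and so
$\E f_k\le C(\Theta k^{2-p})^{-\gamma}$. Because $p<2$, these bounds can be
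summed over $k=1,2,4,\dots$ up to $k_*$. We arrive at the following statement.

\medskip
\emph{Let $F$ be the fraction of labels on cycles of length at most $k_*$. For
every choice of the functions $x_a(\tau)$,}
\begin{equation}\label{short}
\E F\le C_1\Theta^{-\gamma},\qquad
\#\{\text{cycles longer than }k_*\}\le\frac B{k_*}\le2\,(\Theta B^{2-p})^{3/8}.
\end{equation}

\section{Total $\eta$-spin in the presence of mobile electrons}

Fix a sector with $B\ge1$ bosonic sites and define $\Theta$ by \eqref{Theta}.
Let $Z_S$ be the sum of $e^{-\beta E}$ over the multiplets of $\tilde\Ha$ with
$\eta$-spin $S$, each multiplet being counted once. At fixed $N$ the
distribution of $S$ in this sector is proportional to $Z_S$ for $S\ge|\eta^z|$.
We shall first show that nearly maximal values of $S$ are not too improbable,
and then that they dominate.

Put $g_0=\frac12JL^{-\alpha}$, and let $\Ha'$ be obtained from $\tilde\Ha$ by
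replacing $J_{xy}$ with $J_{xy}-g_0$. The new couplings satisfy \eqref{J} with
$J/2$ in place of $J$. The difference $\tilde\Ha-\Ha'$ does not depend on
$\Gamma$. It is $g_0$ times
\[
\sum_{a<b}(1-P_{ab})=\frac B2\Big(\frac B2+1\Big)-S(S+1),
\]
which commutes with $\Ha'$. Hence, with a constant independent of $S$,
\begin{equation}\label{tilt}
Z_S=\mathrm{const}\cdot Z'_S\,e^{\beta g_0S(S+1)},
\end{equation}
where $Z'_S$ refers to $\Ha'$.

Expand $e^{-\beta\Ha'}$ in powers of the hopping. A trace over the sector, with
all values of $N$ included, becomes an integral over closed trajectories
$\Gamma(\tau)$. Their weight $d\mu(\Gamma)$ is nonnegative, because $K$ has
nonpositive off-diagonal elements. For a given trajectory, the word of letters
$0,2$ evolves by the time ordered exponential of
$-\sum_{a<b}(J_{x_a(\tau)x_b(\tau)}-g_0)(1-P_{ab})$, where
$x_a(\tau)=x_a(\Gamma(\tau))$. This exponential is the Poisson average of the
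permutation of sec.~3 \cite{Toth,AN}. A word contributes to the trace of a
permutation exactly when it is constant on its cycles. So for any function $G$
\begin{equation}\label{loop}
\mathrm{Tr}\,G(\eta^z)e^{-\beta\Ha'}=2^{N_1}\int d\mu(\Gamma)\;
\E_0^\Gamma\sum_{\sigma_1,\dots,\sigma_\ell=\pm1}
G\Big(\tfrac12\sum_{i=1}^\ell\sigma_il_i\Big),
\end{equation}
where $l_i$ are the lengths of the cycles. In other words, $\eta^z$ is
distributed as $\frac12\sum\sigma_il_i$. The signs are independent and
equiprobable, and the law of the cycles is a mixture of the laws \eqref{law}.
The bound \eqref{short} is uniform in the trajectory, so it holds for the
mixture, with $\Theta/2$ in place of $\Theta$.

Set
\[
C_2=\max(600,10C_1),\qquad\delta=C_2\Theta^{-\gamma},\qquad
M=\Theta^{4/5}B^{2-p},
\]
and suppose that $\delta<1$. Then $\Theta\ge2$ and $\E F\le\delta/5$. So
$F\le2\delta/5$ with probability at least $\frac12$. There are at most $2M$
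long cycles, and they all carry the sign $+$ with conditional probability at
least $2^{-2M}$. When both events occur,
\[
\eta^z\ge S_1:=\Big(1-\frac{4\delta}5\Big)\frac B2 .
\]
A state with $\eta^z\ge S_1$ has $S\ge S_1$, and a multiplet has between $1$
and $B+1$ states. Consequently
\begin{equation}\label{tail}
\sum_{S\ge S_1}Z'_S\ge\frac{2^{-1-2M}}{B+1}\sum_SZ'_S .
\end{equation}

Now let $S_0=(1-\delta)B/2$. We have $S_1^2-S_0^2\ge\delta B^2/100$ and
$\beta g_0B^2=\frac12\Theta B^{2-p}$. Since $\gamma<\frac15$,
\[
\beta g_0(S_1^2-S_0^2)\ge\frac{\delta\,\Theta B^{2-p}}{200}\ge3M .
\]
Together with \eqref{tilt} and \eqref{tail} this gives
\[
\sum_{S<S_0}Z_S\le(B+1)\,2^{1+2M}e^{-3M}\sum_{S\ge S_1}Z_S
\le2(B+1)e^{-M}\sum_{S\ge S_1}Z_S .
\]
Finally fix $N$. If $|\eta^z|\ge S_0$, no state has $S<S_0$. Otherwise every
multiplet with $S\ge S_1$ contributes to the partition function, and the last
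inequality bounds the probability of $S<S_0$. For $\delta\ge1$ that event is
empty. So we have proved the following.

\medskip
\emph{In every sector with $B\ge1$, for every $N$, $L$, $t>0$, $W$, $U$ and
$\beta$,}
\begin{equation}\label{sat}
\mathrm{Prob}\left(S<(1-C_2\Theta^{-\gamma})\frac B2\right)
\le2(B+1)\exp\left(-\Theta^{4/5}B^{2-p}\right).
\end{equation}

The temperature scale in \eqref{sat} is $J(B/V)^{\alpha/d}$. It is unaffected
by the speed and by the interaction of the unpaired electrons. The only
property of $K$ that was used is the sign of its off-diagonal elements. So
\eqref{sat} remains true for any operator on the sets $\Gamma$ with this
property, for instance for a Haldane--Shastry chain of ferromagnetic sign.

\section{Extended Hubbard chains}

\subsection{Ground states for all couplings}

Here $J_{xy}\ge0$ is arbitrary, and the integrable case $J_{xy}\equiv0$ is
included. The argument extends the one given for $W=0$ in \cite{AA,Sch}.

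By the Perron--Frobenius theorem, $K$ has in each sector a unique ground state,
and its amplitudes are positive for all $\Gamma$. It is the product of the
$XXZ$ ground states of the chains. The exchange term in \eqref{sep} is
nonnegative and vanishes on symmetric words. So the lowest level of $\tilde\Ha$
equals that of $K$, whatever the couplings $J_{xy}$. It is attained by
\begin{equation}\label{gs}
(\eta^+)^{(N-N_1)/2}\,|\Psi\rangle,\qquad S=B/2,
\end{equation}
where $|\Psi\rangle$ is the ground state of $K$ with an arbitrary word of spins
and no doubly occupied sites.

If all $J_{xy}>0$, or if $d=1$ and all $J_{x,x+1}>0$, there are no other lowest
states in the sector. Indeed, such a state is the ground state of $K$ times a
vector in the space of words, and it is annihilated by every exchange term. Any
two consecutive labels are coupled for some $\Gamma$, so this vector is
invariant under all $P_{a,a+1}$. Only the degeneracy $2^{N_1}$ due to $\hsl$
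remains.

Let $E_L(j)$ be the lowest energy of $K$ on one chain with $j$ particles. As
$L\to\infty$, $E_L(j)/L-e(j/L)\to0$ uniformly in $j$, where $e$ is a continuous
convex function on $[0,1]$ which is given by the Bethe Ansatz \cite{YY}. By
convexity, the lowest energy of $\Ha$ with $N_1=\rho V$ is
\begin{equation}\label{en}
V\Big(e(\rho)-\frac U2\rho\Big)+\frac U2N+o(V),
\end{equation}
uniformly in $\rho$. The condition $N_1\le\min(N,2V-N)$ restricts $\rho$ in the
limit to $[0,\rho_n]$, where $\rho_n=\min(n,2-n)$. Denote by $[\rho_-,\rho_+]$
the set of minimizers of $e(\rho)-U\rho/2$ on this interval. It is a single
point for all but countably many $U$. By \eqref{Phi}, the order parameter of
the states \eqref{gs} tends to
\begin{equation}\label{phi}
\varphi(\rho)=\tfrac14\left[(1-\rho)^2-(1-n)^2\right]
=\tfrac14(n-\rho)(2-n-\rho).
\end{equation}
This is positive exactly for $\rho<\rho_n$. Introduce the critical coupling
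\begin{equation}\label{Uc}
U_c(n)=2e'(\rho_n-0).
\end{equation}
For $U<U_c(n)$ we have $\rho_+<\rho_n$, so the ground states \eqref{gs} have
ODLRO. For $U>U_c(n)$ we have $\rho_-=\rho_n$. Since $S\le B/2$, the order
parameter then vanishes in all ground states.

To describe the phases, put $\kappa=\max(t,-W/2)$ and add
$\kappa(n^s_x+n^s_y)$ to a bond term of $K$. The resulting operator has the
eigenvalues $0$, $\kappa\pm t$ and $W+2\kappa$, all nonnegative. Hence
$e(\rho)\ge-2\kappa\rho$. There are two cases.

(i) Let $W\le-2t$. This is the ferromagnetic region treated in \cite{AHS}.
From $e(0)=0$, $e(1)=W$, convexity and the above bound we get $e(\rho)=W\rho$.
So $U_c=2W$, and for $U<U_c$ all but $o(V)$ electrons are paired.

(ii) Let $W>-2t$. Take a trial state made of blocks of $l$ sites, separated by
single bosonic sites, with one particle in each block. It has density
$1/(l+1)$ and energy $-2t\cos(\pi/(l+1))$ per particle. With the above bound
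this gives $e'(+0)=-2t$. Next, $K(W)\ge\lambda K(-2t)+(1-\lambda)K(0)$ with
$\lambda=\max(0,-W/2t)<1$, and $K(0)$ describes free fermions. So for $\rho>0$
\[
e(\rho)\ge-2t\lambda\rho-(1-\lambda)\frac{2t}\pi\sin\pi\rho>-2t\rho .
\]
It follows that $U_c(n)\ge2e(\rho_n)/\rho_n>-4t$ at every filling. For
$U\le-4t$ we have $\rho_\pm=0$. In the nonempty interval
\begin{equation}\label{mixed}
-4t<U<U_c(n)
\end{equation}
we have $0<\rho_-\le\rho_+<\rho_n$, so the condensate coexists with the $XXZ$
liquid of unpaired electrons. The particle-hole relation
$e(1-\rho)=e(\rho)+W(1-2\rho)$ gives $U_c(1)=4(t+W)$. For $W=0$ we recover the
value $U_c=-4t\cos\pi\rho_n$ of \cite{AA,Sch}.

Case (ii) with $J_{xy}\equiv0$ and $d=1$ proves the conjecture of \cite{AHS}.

\subsection{Superconductivity at nonzero temperature}

Assume \eqref{J} and fix $\epsilon>0$. At distance $\epsilon$ or more from
$[\rho_-,\rho_+]$, the function $e(\rho)-U\rho/2$ exceeds its minimum on
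$[0,\rho_n]$ by at least some $\zeta>0$, which does not depend on $J_{xy}$.
There are at most $4^V$ states. By \eqref{en}, the total Gibbs probability of
the corresponding sectors is at most $4^Ve^{-\beta V(\zeta-o(1))}$. So for
$T<\zeta/\ln4$ we have, with probability tending to one,
\begin{equation}\label{dens}
\rho_--\epsilon<N_1/V<\rho_++\epsilon .
\end{equation}
Since $S\le B/2$, this already gives
\begin{equation}\label{upper}
\limsup_{L\to\infty}\Phi_L\le\tfrac14\left[(1-\rho_-+\epsilon)^2-(1-n)^2\right].
\end{equation}

Suppose now that $b=1-\rho_+-\epsilon>0$. In the sectors \eqref{dens} we have
$B\ge bV$ and $\Theta\ge\beta Jb^p$. The right side of \eqref{sat} tends to
zero uniformly over these sectors. Hence, if in addition
$\delta_T=C_2(T/Jb^p)^\gamma<1$,
\begin{equation}\label{lower}
\liminf_{L\to\infty}\Phi_L\ge\tfrac14\left[(1-\delta_T)^2b^2-(1-n)^2\right].
\end{equation}
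If $U<U_c(n)$, then $1-\rho_+>|1-n|$. We can choose $\epsilon$ so that
$b>|1-n|$, and \eqref{lower} is then positive as soon as $T/J$ is small enough.

For any $U$ we may let $T\to0$ and then $\epsilon\to0$ in \eqref{upper} and
\eqref{lower}. The excluded case $\rho_+=1$ occurs only for $n=1$. There
$\varphi(\rho_+)=0$, and the lower bound is trivial. We have obtained our main
result.

\medskip
\emph{Let $d\ge1$, $t>0$, $0<n<2$, let $W$ be arbitrary, and let $J_{xy}$
satisfy \eqref{J} with some $J>0$ and $\alpha<2d$. For every $U<U_c(n)$ there
are positive constants $T_1$ and $c$, depending only on $t,W,U,n,d,\alpha$,
such that the canonical Gibbs state of \eqref{H} has ODLRO:}
\begin{equation}\label{main}
\liminf_{L\to\infty}\Phi_L>0\qquad\text{\emph{for all}}\quad0<T<\min(T_1,cJ).
\end{equation}
\emph{Moreover, for every $U$,}
\begin{equation}\label{limit}
\varphi(\rho_+)\le\liminf_{T\to0}\,\liminf_{L\to\infty}\Phi_L
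\le\limsup_{T\to0}\,\limsup_{L\to\infty}\Phi_L\le\varphi(\rho_-).
\end{equation}

In particular, when the minimizer $\rho$ is unique, the order parameter tends
to $(n-\rho)(2-n-\rho)/4$. It tends to zero for $U>U_c(n)$, so \eqref{Uc} is
the exact phase boundary in the limit $T\to0$. In the region \eqref{mixed} the
bound \eqref{dens} keeps the density of unpaired electrons above a positive
constant as $T\to0$. They belong to the liquid of the ground state and are not
merely thermal excitations. At half filling and $W>-2t$ the Gibbs state
superconducts at low temperature for all $U<4(t+W)$, which includes repulsive
$U$ when $W>-t$.

\subsection{Rapidly decaying pair hopping}

Let $d=1$ or $d=2$, and suppose that
$J_{xy}\le\mathrm{const}\cdot|x-y|^{-2d}$. We use the argument of Mermin and
Wagner \cite{MW}; see \cite{Bruno} for long-range magnets.

Take a real, finitely supported function $f$ on $\mathbb Z^d$ with $f(0)=1$,
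and let $y-x$ lie outside its support. Put $O=\eta^+_x\eta^-_y$ and
$D=\sum_zf(z-x)(n_{z\up}+n_{z\dow})$. Both operators conserve $N$, and
$[D,O]=2O$. The Bogoliubov inequality
\[
|\langle[D,O]\rangle|^2\le\frac\beta2\,\langle OO^++O^+O\rangle\,
\langle[D,[\Ha,D]]\rangle
\]
gives
\begin{equation}\label{mw}
|\langle\eta^+_x\eta^-_y\rangle|^2\le\mathrm{const}\cdot\beta
\sum_{u\ne v}\frac{(f(u)-f(v))^2}{|u-v|^{2d}},
\end{equation}
with a constant independent of $L$, $x$ and $y$. The electron hopping
contributes only nearest-neighbor terms, which are included in this sum.

The infimum of the sum over all such $f$ is zero if the random walk with step
probabilities proportional to $|u|^{-2d}$ is recurrent \cite{LyP}. For small
momenta $k$, the function $\sum_{u\ne0}|u|^{-2d}(1-\cos k\cdot u)$ is $O(|k|)$
when $d=1$, and $O(|k|^2\ln(1/|k|))$ when $d=2$. In both cases its inverse is
not integrable, so the walk is recurrent by the Chung--Fuchs criterion
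\cite{Spitzer}. Therefore $\langle\eta^+_x\eta^-_y\rangle\to0$ as
$|x-y|\to\infty$, uniformly in $L$, and $\Phi_L\to0$ at every $T>0$.

\medskip
\emph{Thus for $d=1,2$, $J_{xy}=J|x-y|^{-\alpha}$ and $U<U_c(n)$, the order
parameter \eqref{Phi} is nonzero at some $T>0$ if and only if $\alpha<2d$.}
\medskip

For a single chain the borderline is the inverse square law of Haldane and
Shastry. For $d\ge3$ the condition $\alpha<2d$ admits amplitudes with a finite
second moment. We expect that nearest-neighbor pair hopping is sufficient
there, but our proof does not show this. Nor does it cover the hopping of
single electrons between chains, for which the weights in \eqref{loop} are no
longer positive.

\end{document}
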